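\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{hyp}[thm]{Hypothesis}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title{Optimal kernel estimates for nonautonomous Kolmogorov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to multiplicative constants, the best upper bound, uniform in the starting point, for the transition kernels of nonautonomous Kolmogorov operators with polynomially growing diffusion and superlinear dissipative drift. One ingredient is a weighted estimate for general unbounded coefficients. In dimension $d\ge2$ it needs moments of order $k>d$ instead of $k>d+2$, and this range is optimal.
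\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the equation $\partial_tu=\A(t)u$ on $[0,1]\times\R^d$, where
\[
\A(t)\varphi=\sum_{i,j=1}^dq_{ij}(t,\cdot)D_{ij}\varphi+\sum_{i=1}^dF_i(t,\cdot)D_i\varphi .
\]
The coefficients may be unbounded. Our standing assumption is the following.

\begin{hyp}\label{h1}
\begin{enumerate}
\item The coefficients are locally H\"older continuous on $[0,1]\times\R^d$, and the $q_{ij}$ have continuous first order spatial derivatives in $(0,1)\times\R^d$.
\item $Q=(q_{ij})$ is symmetric and $Q\ge\eta\,\Id$ for some $\eta>0$.
\item There are $M\ge0$ and $0\le V\in C^2(\R^d)$, tending to $\infty$ at infinity, with $\A(t)V\le M$ for all $t$.
\end{enumerate}
\end{hyp}

By \cite{KLL}, the equation is then governed by an evolution family $G(t,s)$ on $C_b(\R^d)$, which is given by transition kernels $p_{t,s}(x,y)$. A family of probability measures of the form $\mu_s=G(t,s)^*\mu_t$, $s\in[0,t]$, is called an \emph{evolution system of measures}. For $0<s<t$ the measure $\mu_s$ has a continuous density $\rho(s,\cdot)$.

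The main theorem of Kunze, Lorenzi and Rhandi \cite[Theorem 4.4]{KLR} bounds $w\rho$, for a weight $w$, provided that time dependent Lyapunov functions control moments of order $k>d+2$ of the coefficients and of the derivatives of $w$ up to second order. They apply it to operators satisfying
\begin{equation}\label{class}
Q\le\Lambda(1+|x|^m)\Id,\quad |D_iq_{ij}|\le\Lambda(1+|x|^m),\quad |F|\le\Lambda|x|^p,\quad
F\cdot x\le-\kappa|x|^{p+1}\ \ (|x|\ge K),
\end{equation}
where $m\ge0$ and $p>\max\{m-1,1\}$. Put
\[
\tau=t-s,\qquad \beta=p+1-m,\qquad \alpha=\frac{\beta}{p-1},\qquad \gamma=\max\{p,m\}.
\]
The outcome, \cite[Theorem 5.3]{KLR}, is an estimate of the form
\begin{equation}\label{old}
p_{t,s}(x,y)\le C\tau^{-\lambda}\exp\big(-\delta\tau^{\alpha'}|y|^\beta\big)
\end{equation}
with $\alpha'>\alpha$ and $\lambda>\frac{(d+2)\gamma}{p-1}-1$.

Our purpose is to find the optimal form of both results. In Theorem \ref{t.weighted} we bound $w\rho$ under Hypothesis \ref{h1} alone, using only first derivatives of $w$. For $d\ge2$, moments of any order $k>d$ suffice, and the estimate fails for $k=d$. For $d\ge3$ we reach the exact borderline, which is a condition of Lorentz type $L^{d,1}$.

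We then identify the best bound that follows from \eqref{class}. Let
\begin{gather}
R=R(\tau)=\big(\kappa(p-1)\tau\big)^{-\frac1{p-1}},\qquad
I(\tau,r)=\inf_{\phi(\tau)=r}\int_0^\tau\frac{(\phi'+\kappa\phi^p)^2}{4\Lambda(1+\phi^m)}\,du,\label{action}\\
\Psi(\tau,r)=1\quad(r\le R),\qquad
\Psi(\tau,r)=\Big(\frac rR\Big)^{d-1-p}\frac{e^{-I(\tau,r)}}{1+R^{\beta/2}(1-R/r)}\quad(r>R).\label{Psi}
\end{gather}
The infimum runs over absolutely continuous paths $\phi:[0,\tau]\to(0,\infty)$ with free initial point; it is computed in Lemma \ref{l.action}. Our main result, Theorem \ref{t.main}, states that
\begin{equation}\label{main}
\sup_{\A}\ \sup_{x\in\R^d}\ p_{t,s}(x,y)\ \asymp\ \big(\tau^{-d/2}+|y|^{d\gamma}\big)\,\Psi(\tau,|y|)
\qquad\text{for all }\tau\in(0,1),\ y\in\R^d,
\end{equation}
where $\A$ ranges over the operators satisfying \eqref{class}. The lower bound is proved when $\kappa<\Lambda$ and $\eta\le\Lambda$, so that the constraints leave room to vary the coefficients. Of course, a particular operator may have a smaller kernel.

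No constant is lost in the exponent in \eqref{main}. As a consequence, \eqref{old} holds with $\alpha'=\alpha$ and $\lambda=\frac{d\gamma}{p-1}$, and neither number can be lowered (Corollary \ref{c.explicit}). For instance, if $d=1$, $m=0$ and $p=3$, then $\lambda>7/2$ is replaced by $\lambda=3/2$.

The Lyapunov function approach to kernel bounds goes back to \cite{MPR,Sp,ALR}. It was extended to potential terms and to systems in \cite{KLR2,CKPR,ALP}. Besides \cite{KLR}, the closest work is that of Shaposhnikov \cite[Section 3]{Sh}; see also \cite[Chapter 7]{BKRS}. He treats unbounded and non-uniformly elliptic $Q$ by Moser iteration, using space-time moments of order greater than $d+2$. For $\beta>2$ he obtains bounds of the form $C\exp(C\tau^{-\alpha}-\delta|y|^\beta)$, and bounds of the form \eqref{old} with $\alpha'>\alpha$. For stationary equations the threshold $k>d$ is known, see \cite{FFMP} and \cite[Chapter 3]{BKRS}. For one-dimensional Brownian motion with bounded drift, the extremal kernels were found by Qian and Zheng \cite{QZ}.

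Several classical ideas enter the proofs. Theorem \ref{t.weighted} uses De Giorgi's method with adaptively chosen levels, in the spirit of \cite{KM}, and leads to an integral familiar from elliptic symmetrization \cite{Ta}. The function $I$ is a Freidlin--Wentzell action \cite{FW}. The radius $R(\tau)$ is the speed of coming down from infinity; for this notion and the associated Gaussian fluctuations see \cite{BCMMS}. Finally, we replace exponential Lyapunov functions by a differential inequality for integrated tails, similar to Dupire's equation \cite{Du}.

\subsection*{Notations}
$B_r$ and $B_r(y)$ are the open balls of radius $r$ centered at $0$ and $y$. Subscripts $\tau,r,\xi,z$ on scalar functions denote partial derivatives. The positive constants $c,C$ may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. We put $\tilde F_j=F_j-\sum_iD_iq_{ij}$.

\section{Preliminaries}

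\subsection{Densities and diffusion processes}\label{s.facts}
Let $(\mu_s)_{s\in[0,t]}$ be an evolution system of measures. By \cite[Lemma 2.4]{KLR} and local regularity theory \cite[Chapter 6]{BKRS}, the density $\rho$ is continuous in $(0,t)\times\R^d$, its spatial gradient is locally square integrable, and it is a weak solution of
\begin{equation}\label{fp}
-\partial_s\rho=\operatorname{div}(Q\nabla\rho-\tilde F\rho).
\end{equation}
The kernel $p_{t,s}(x,\cdot)$ is this continuous density for $\mu_t=\delta_x$. The martingale problem for $\A(t-\tau)$, $0\le\tau\le t$, is well posed \cite[Chapter 10]{SV}. Its solution $X$ started at $x$ has density $p_{t,t-\tau}(x,\cdot)$ at time $\tau$.

Besides the maximum principle and the parabolic Harnack inequality, we use two known facts.
\begin{enumerate}
\item[(F1)] Let the coefficients of $\A_n$ be locally bounded, uniformly in $n$, and converge to those of $\A$ in $L^1(0,1;C(\bar B_r))$ for every $r$. If the martingale problem for $\A$ is well posed, then the corresponding diffusions with a fixed starting point converge in law \cite[Theorem 11.1.4]{SV}.
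\item[(F2)] If $|b|\le N'$, the Dirichlet heat kernel of $\eta\Delta+b\cdot\nabla$ in $B_{2N}$ at time $1$ is at least $c(d,\eta,N,N')>0$ on $\bar B_N\times\bar B_N$ \cite{Ar}.
\end{enumerate}

\subsection{Approximation from below}
We approximate the solution rather than the coefficients. This is why no growth condition on $Q$ is needed in Section \ref{s.weighted}. Fix $[s,s+\theta]\subset(0,t)$. In the next lemma and in the proof of Theorem \ref{t.weighted} we parametrize this interval as $s+\theta-\tau$, $\tau\in[0,\theta]$, so that \eqref{fp} becomes a forward equation in $\tau$.

\begin{lem}\label{l.approx}
Let $\rho_n\in C([0,\theta];L^2(B_n))\cap L^2(0,\theta;H^1_0(B_n))$ be the weak solution of \eqref{fp} in $B_n$ which equals $\rho$ at $\tau=0$, extended by zero. Then $0\le\rho_n\le\rho$, and $\rho_n(\tau)\to\rho(\tau)$ in $L^1(\R^d)$ for every $\tau\in[0,\theta]$.
\end{lem}

\begin{proof}
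The coefficients are bounded on $[0,\theta]\times B_n$, so the comparison principle gives the inequalities. The function $\varphi_j=(1-V/j)_+^3$ belongs to $C^2_c(\R^d)$ and $\A\varphi_j\ge-3M/j$. For large $n$ we may test the equation with it, and obtain
\[
\int\rho_n(\tau)\,dx\ge\int\varphi_j\rho_n(\tau)\,dx\ge\int\varphi_j\rho(0)\,dx-\frac{3M}j .
\]
The right-hand side tends to $1=\int\rho(\tau)\,dx$ as $j\to\infty$.
\end{proof}

\section{Pointwise estimates for evolution systems of measures}\label{s.weighted}

Let $[s,s+\theta]\subset(0,t)$ and $0\le w\in C^1([s,s+\theta]\times\R^d)$. On $\{w>0\}$ define
\[
H=|Q^{-1/2}\tilde F|+\frac{|Q^{1/2}\nabla w|}{w}+\Big(\frac{|\partial_sw|}{w}\Big)^{1/2}.
\]
With $s'$ ranging over $[s,s+\theta]$, put
\[
M_k=\sup_{s'}\int H^kw\,d\mu_{s'},\qquad
h(z)^2=\frac1z\sup_{s'}\,\sup\Big\{\int fH^2w\,d\mu_{s'}:\ 0\le f\le1,\ \int fw\,d\mu_{s'}\le z\Big\}.
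\]
The function $h$ is nonincreasing. If $H_{s'}^*$ is the decreasing rearrangement of $H(s',\cdot)$ with respect to $w\mu_{s'}$, then $h(z)^2=\sup_{s'}z^{-1}\int_0^z(H_{s'}^*)^2$.

\begin{thm}\label{t.weighted}
Assume Hypothesis \ref{h1} and $M_0<\infty$. There is a constant $C$, depending only on $d$, such that
\begin{equation}\label{w1}
\|w(s)\rho(s)\|_\infty^{1/d}\le C\eta^{-1/2}\Big(\theta^{-1/2}M_0^{1/d}+\int_0^{M_0}h(z)z^{\frac1d-1}\,dz\Big).
\end{equation}
In particular, whenever $k>d$ and $k\ge2$,
\begin{equation}\label{w2}
\|w(s)\rho(s)\|_\infty\le C\eta^{-d/2}\Big(\theta^{-d/2}M_0+\Big(\frac k{k-d}\Big)^dM_0^{1-\frac dk}M_k^{\frac dk}\Big).
\end{equation}
\end{thm}

\begin{proof}
H\"older's inequality gives $h(z)\le(M_k/z)^{1/k}$, so \eqref{w2} follows from \eqref{w1}. To prove \eqref{w1}, we may assume that its right-hand side is finite. Let $\tilde w=(\tau/\theta)^dw$ and $u=\tilde w\rho_n$. Then $u$ is bounded, vanishes at $\tau=0$, and $u\le w\rho$. By Lemma \ref{l.approx} it suffices to estimate $S=\|u\|_\infty$, which we may assume to be positive.

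Let $\tilde H\le H+(d/\tau)^{1/2}$ be the function associated with $\tilde w$. If $\int_Eu(\tau)\,dx\le z$ for a set $E$, then
\[
\int_Eu(\tau)\,dx\le\min\{z,(\tau/\theta)^dM_0\}\le(\tau/\theta)M_0^{1/d}z^{1-1/d}.
\]
Consequently,
\begin{equation}\label{htilde}
\int_E\tilde H^2u\,dx\le z\tilde h(z)^2,\qquad\text{where }\ \tilde h(z)^2=2h(z)^2+\frac{2d}\theta\Big(\frac{M_0}z\Big)^{1/d}.
\end{equation}

For $\ell>0$ put $u^\ell=(u-\ell)_+$ and $g=\nabla w/w$. Testing the equation for $\rho_n$ with $\tilde wu^\ell$ gives
\begin{align*}
\frac12\frac d{d\tau}\int(u^\ell)^2dx
&=\int_{\{u>\ell\}}\Big[\frac{\tilde w_\tau}{\tilde w}uu^\ell-(Q\nabla u^\ell-uQg-u\tilde F)\cdot(\nabla u^\ell+u^\ell g)\Big]dx\\
&\le\int_{\{u>\ell\}}\Big[-|Q^{1/2}\nabla u^\ell|^2+\tilde Hu|Q^{1/2}\nabla u^\ell|+\tilde H^2u^2\Big]dx .
\end{align*}
Hence
\[
\frac d{d\tau}\|u^\ell\|_2^2+\eta\|\nabla u^\ell\|_2^2\le3S\int_{\{u>\ell\}}\tilde H^2u\,dx .
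\]
Suppose that $|\{u(\tau)>\ell\}|\le z/S$ for all $\tau$. By \eqref{htilde}, the right-hand side is at most $3Sz\tilde h(z)^2$. By the Faber--Krahn inequality, $\|\nabla u^\ell\|_2^2\ge c(S/z)^{2/d}\|u^\ell\|_2^2$. Since $u^\ell(0)=0$, we obtain
\[
\sup_\tau\|u^\ell(\tau)\|_2^2\le C\eta^{-1}(z/S)^{2/d}Sz\tilde h(z)^2 .
\]
Chebyshev's inequality now shows that $|\{u(\tau)>\ell'\}|\le z/(2S)$ for all $\tau$, where
\[
\ell'=\ell+C\eta^{-1/2}S^{1-1/d}z^{1/d}\tilde h(z).
\]

The supposition holds for $\ell=S/2$ and $z=2M_0$. We iterate with $z_j=2^{1-j}M_0$, $j\ge0$. The measures of the level sets tend to zero, so the limit of the levels is at least $S$. Thus
\[
\frac S2\le C\eta^{-1/2}S^{1-1/d}\sum_{j\ge0}z_j^{1/d}\tilde h(z_j)\le C\eta^{-1/2}S^{1-1/d}\int_0^{M_0}\tilde h(z)z^{\frac1d-1}\,dz,
\]
because $\tilde h$ is nonincreasing. This yields \eqref{w1}.
\end{proof}

In the notation of \cite[Hypothesis 4.1]{KLR} the result reads as follows.

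\begin{cor}\label{c.klr}
Let $k>d$, $k\ge2$, and let $W_1,W_2$ be measurable functions such that, on $[s,s+\theta]\times\R^d$,
\begin{gather*}
0<w\le c_1W_1,\qquad |Q\nabla w|\le c_2w^{\frac{k-1}k}W_1^{\frac1k},\qquad |\partial_sw|\le c_4w^{\frac{k-2}k}W_1^{\frac2k},\\
\Big|\sum_iD_iq_{ij}\Big|\le c_5w^{-\frac1k}W_2^{\frac1k},\qquad w|F|^k\le c_6W_2 .
\end{gather*}
If $Z_i=\sup_{s'}\int W_i(s')\,d\mu_{s'}$, then
\[
w(s)\rho(s)\le C(d,k,\eta)\Big[\theta^{-\frac d2}c_1Z_1+(c_1Z_1)^{1-\frac dk}\big((c_2^k+c_4^{k/2})Z_1+(c_5^k+c_6)Z_2\big)^{\frac dk}\Big].
\]
\end{cor}

\begin{proof}
We have $wH^k\le C[(c_2^k+c_4^{k/2})W_1+(c_5^k+c_6)W_2]$, so \eqref{w2} applies.
\end{proof}

Under the assumptions of \cite[Theorem 4.4]{KLR}, the numbers $Z_i$ are finite by \cite[Proposition 2.7]{KLR}. Apart from the larger range of $k$, the corollary dispenses with parts (1), (2)(iii) and (3) of \cite[Hypothesis 4.1]{KLR}. It also needs neither $W_2\le c_0V^{1-\sigma}$ nor the Lyapunov conditions for $\eta\Delta+F\cdot\nabla$.

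Theorem \ref{t.weighted} is optimal already for $w=1$, $Q=\Id$ and stationary measures.

\begin{prop}
Let $f:(0,1]\to[1,\infty)$ be nonincreasing. Let $S(f)$ be the supremum of $\|\rho\|_\infty$ over all invariant probability densities $\rho$ of operators $\Delta+F\cdot\nabla$ such that $F$ is smooth and bounded and $|F|^*\le f$ with respect to $\rho\,dx$. Then
\[
S(f)^{1/d}\ge c(d)\int_0^1f(z)z^{\frac1d-1}\,dz,
\]
and for $d\ge3$ the reverse inequality holds with another constant. For $d\ge2$, no bound on $\|\rho\|_\infty$ follows from a bound on $\int|F|^d\rho\,dx$.
\end{prop}

\begin{proof}
Take a smooth $f_0$ with $0\le f_0\le f$ which vanishes near $0$ and equals $1$ near $1$. Put
\[
g(z)=d^{-2}|B_1|^{-1/d}\int_z^1f_0(u)u^{\frac1d-1}\,du .
\]
Define $z(r)\in[0,1)$ by $|B_r|=\int_0^{z(r)}g^{-d}$, and let $\rho(x)=g(z(|x|))^d$. Then $\int_{B_r}\rho=z(r)$. Thus $\rho$ is a smooth positive probability density, under which $z(|x|)$ is uniformly distributed.

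Since $|B_r|\le zg(z)^{-d}$, we have $z'=d|B_1|r^{d-1}g^d\le d|B_1|^{1/d}z^{1-1/d}g$. Therefore $F=\nabla\log\rho$ satisfies $|F|=d|g'|z'/g\le f_0(z)$, and $|F|^*\le f$. As $\rho$ is invariant and $\rho(0)^{1/d}=g(0)$, the lower bound follows by varying $f_0$. The choice $f(z)=dz^{-1/d}/\log(e^d/z)\in L^d(0,1)$ gives the last assertion.

For $d\ge3$, insert the inequality $(\int_0^zf^2)^{1/2}\le\int_0^zf(u)u^{-1/2}du$, valid for nonincreasing $f$, into \eqref{w1} and apply Fubini's theorem.
\end{proof}

\section{Tail estimates for polynomially growing coefficients}

From now on we work in the following class, which contains the operators of \cite[Hypothesis 5.1]{KLR}.

\begin{hyp}\label{h2}
The numbers $\eta,\Lambda,\kappa>0$, $K\ge1$, $m\ge0$ and $p>\max\{m-1,1\}$ are fixed. The operator $\A$ satisfies Hypothesis \ref{h1}(1),(2) and \eqref{class}. We then write $\A\in\cK$.
\end{hyp}

Hypothesis \ref{h1}(3) holds with $V=(1+|x|^2)^N$ for every $N\geq 1$. Hence, for a fixed starting point, all moments of $X_\tau$ are bounded in $\tau$. Unless indicated otherwise, constants depend only on $d,\eta,\Lambda,\kappa,K,m,p$. This includes a large radius $r_0\geq K$ and a small time $\tau_0<1/2$ with $R(2\tau_0)>r_0$, which will be adjusted finitely many times. Let
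\[
a(r)=\Lambda(1+r^m),\qquad v(r)=\kappa r^p,\qquad \tilde v(r)=v(r)-(d-1)\frac{a(r)}r,\qquad U(r)=\int_0^r\frac va .
\]
On $[r_0,\infty)$ the function $\tilde v$ is increasing, convex and comparable to $v$.

We use $r$ and $\xi=\xi(r)=\int_r^\infty1/v$ interchangeably as space variables. Note that $r=R(\xi)$, so $r\ge R(\tau)$ means $\xi\le\tau$. The letter $R$ alone always stands for $R(\tau)$. Put
\[
A(\xi)=\frac{a(r)}{v(r)^2},\quad \omega=\Big(1-\frac\xi\tau\Big)_+,\quad \eps=\tau^{\alpha/2},\quad
\sigma(\tau)=\Big(2\int_0^\tau A\Big)^{1/2},\quad \zeta=\frac{\tau\omega}{\sigma},\quad L=\frac{A(\xi)}{\omega+\eps}.
\]
The function $A$ is a positive linear combination of $\xi^{1+\alpha}$ and $\xi^{2p/(p-1)}$. For $\xi\le2$ and $\tau\le1$,
\begin{equation}\label{scales}
A\asymp\xi^{1+\alpha},\quad v\xi\asymp r,\quad \sigma\asymp\tau\eps,\quad \eps\asymp R^{-\beta/2},\quad
\zeta\asymp\frac\omega\eps\asymp R^{\beta/2}\Big(1-\frac Rr\Big)_+ .
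\end{equation}
Finally, let $\Omega=\{(\tau,\xi):0<\xi\le\tau\le\tau_0\}$.

\subsection{The action}

\begin{lem}\label{l.action}
The function $I$ vanishes for $\xi\ge\tau$. It is of class $C^1$ for $\tau\le\tau_0$ and smooth on $\Omega$. There is a function $\nu$ such that, on $\Omega$,
\begin{equation}\label{nu}
I_\xi=-\frac\nu A,\qquad I_\tau=\frac{\nu(1-\nu)}A,\qquad \omega\le\nu\le\min\{1,C\omega\},\qquad
\Big|\nu_\xi+\frac{\sigma'}\sigma\Big|\le C\frac\omega\tau .
\end{equation}
Moreover, for all $\tau\le1$ and $r>0$,
\begin{equation}\label{IU}
U(r)-CR^\beta\le I(\tau,r)\le U(r).
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: construction of $\nu$.}
Let $\Gamma$ be the inverse of $A$ and $\mathsf e(y)=-y\Gamma''(y)/\Gamma'(y)$, so that $\mathsf e\circ A=AA''/(A')^2$. As $y\to0$, we have $\mathsf e(y)\to\alpha/(1+\alpha)$ and $y\mathsf e'(y)$ stays bounded. For small $\tau_0$ we can therefore modify $\mathsf e$, and with it $\Gamma$, on $(A(\tau_0),\infty)$ so that $0\le\mathsf e\le1-e_0$ and $|y\mathsf e'|\le C$ everywhere, with $e_0>0$. For $\xi\le\tau_0$ and $z\ge0$ let
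\[
\mathcal T(\xi,z)=\int_0^1(1+z)A(\xi)\,\Gamma'\big(A(\xi)u(1+z-zu)\big)\,du .
\]
Then $\mathcal T(\xi,0)=\xi$. In the variables $\log\xi$ and $\log(1+z)$, the logarithm of the integrand has bounded first and second derivatives, uniformly in $u$. Its derivative with respect to $\log(1+z)$ is
\[
1-\mathsf e\,\frac{(1+z)(1-u)}{1+z-zu}\in[e_0,1].
\]
These properties pass to $\log\mathcal T$. Hence $\mathcal T(\xi,z)=\tau$ determines a smooth function $z$ on $\Omega$, and $\tau\le\xi(1+z)$. Set $\nu=z/(1+z)$, so that $\omega\le\nu<1$.

By implicit differentiation, $\log(1-\nu)$ has bounded first and second derivatives in $\log\xi$. Thus
\[
\xi|\nu_\xi|+\xi^2|\nu_{\xi\xi}|\le C(1-\nu)\le C\xi/\tau .
\]
An integration by parts gives, with $A=A(\xi)$,
\[
\mathcal T_z(\xi,0)=\xi+\int_0^A\Gamma''(y)\,y\Big(1-\frac yA\Big)dy=\frac2A\int_0^Ay\Gamma'(y)\,dy=\frac{\sigma(\xi)^2}{A}.
\]
On $\xi=\tau$ we therefore have $\nu=0$ and $\nu_\xi=-A/\sigma^2=-\sigma'/\sigma$. The inequalities in \eqref{nu} follow; for the last one, treat $\xi\ge\tau/2$ and $\xi\le\tau/2$ separately.

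\emph{Step 2: identification of $I$.}
For $E>0$ consider the curve
\[
\tau(n)=\frac1E\int_0^n\Gamma'\Big(\frac{u(1-u)}E\Big)du,\qquad \xi(n)=\Gamma\Big(\frac{n(1-n)}E\Big),\qquad 0<n<1,
\]
as long as $\tau(n)\le\tau_0$. It starts at the origin and $d\xi/d\tau=1-2n$, so it lies in $\Omega$. Since $\tau(n)=\mathcal T(\xi(n),n/(1-n))$, we have $\nu=n$ along it. Every point of $\Omega$ with $\xi<\tau$ lies on such a curve, with $E=\nu(1-\nu)/A$. Differentiating along the curves gives
\[
\nu_\tau+(1-2\nu)\nu_\xi=\nu(1-\nu)A'/A .
\]
This says that the form $A^{-1}\nu(1-\nu)\,d\tau-A^{-1}\nu\,d\xi$ is closed. It vanishes on $\xi=\tau$, so it has the primitive
\[
\tilde I(\tau,\xi)=\int_\xi^\tau\frac{\nu(\tau,u)}{A(u)}\,du,
\]
which is $C^1$ when extended by zero to $\xi>\tau$.

In the variable $\xi$, the action of a path is $\int(1-\dot\xi)^2/(4A)$. Along an admissible path, $\tilde I$ vanishes for small times, and its derivative is
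\[
\frac{\nu(1-\dot\xi)-\nu^2}A\le\frac{(1-\dot\xi)^2}{4A},
\]
with equality on the curves above. Hence $\tilde I\le I$, and each curve has action at most $\tilde I$ at its endpoint. The curves are not admissible, since they start at $\xi=0$. To remedy this, add $\delta\chi$, where $\chi\ge0$ is smooth, equals $1$ on $[0,\tau/2]$ and vanishes at $\tau$. As $A$ is increasing, letting $\delta\to0$ gives $I\le\tilde I$. The same argument with the lines $\dot\xi=1$ shows that $I=0$ for $\xi\ge\tau$.

\emph{Step 3: proof of \eqref{IU}.}
The path with $\phi'=v(\phi)$ gives $I\le U$. Since $I$ is nondecreasing in $\tau$ and $U(r)\le Cr^\beta$, it suffices to prove the lower bound on $\Omega$. There
\[
U(r)-I=U(R)+\int_\xi^\tau\frac{1-\nu(\tau,u)}{A(u)}\,du,
\]
and $\tau/A(\tau)\asymp R^\beta$. So we need $(1-\nu)/A(\xi)\le C/A(\tau)$. This is clear for $\xi\ge\tau/2$. Otherwise $\nu\ge1/2$, whence $(1-\nu)/A\le2E$. As $\Gamma'$ is nonincreasing, $\tau\le\frac2E\int_0^{1/2}\Gamma'(\frac u{2E})\,du=4\Gamma(\frac1{4E})$, that is, $4E\le1/A(\tau/4)$.
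\end{proof}

From \eqref{IU} and $I\ge0$ we obtain
\begin{equation}\label{Psibounds}
ce^{-Cr^\beta}\le\Psi\le C,\qquad\text{and}\qquad
\Psi(\tau,r)\asymp(1+r)^{d-1-p}e^{-U(r)}\quad\text{for }\tau_0\le\tau\le1 .
\end{equation}
The quantity $L$ is the scale on which $\Psi$ varies. By \eqref{scales},
\begin{equation}\label{L}
A(\xi)/2\le L\le C\xi^{1+\alpha/2}\qquad(\xi\le\tau\le1).
\end{equation}

\begin{lem}\label{l.slow}
For every $N\geq1$ there are $r_N$ and $C_N$ with the following property. Let $r\ge r_N$, $\xi\le\tau\le1$, $0\le\tau-\tau'\le NL$ and $|\xi'-\xi|\le NL$. Then the values of $\Psi$ at $(\tau,\xi)$ and $(\tau',\xi')$ differ at most by the factor $C_N$, and so do those of $L$.
\end{lem}

\begin{proof}
By \eqref{L}, the ratios $\tau'/\tau$ and $\xi'/\xi$ are close to $1$, and $|\omega'-\omega|\le CN\eps$. Hence $\omega+\eps$, $L$ and the algebraic factors of $\Psi$ change by bounded factors. If $\tau\le\tau_0$, then \eqref{nu} gives $|I_\tau|+|I_\xi|\le C_N/L$ on the rectangle in question. If $\tau>\tau_0$, then $I=U+O(1)$ there, and $|U_\xi|=1/A\le C/L$. In both cases $I$ changes by a bounded amount.
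\end{proof}

\subsection{Sub- and supersolutions}
Let $b_1,b_2$ be smooth functions on $[r_0,\infty)$ such that $rb_1$, $r^2b_1'$ and $r^2b_2$ are bounded. Define
\[
\cP f=f_\tau-af_{rr}-(v+ab_1)f_r-ab_2f,\qquad \Xi(r)=\frac{a(r)}{v(r)}\exp\Big(-\int_{r_0}^rb_1\Big).
\]

\begin{lem}\label{l.barrier}
Let $n>-1$. If $\tau_0$ is small enough, there are smooth functions $f_n^\pm$ on $\Omega$ with
\[
\cP f_n^-\le0\le\cP f_n^+,\qquad f_n^\pm\asymp\frac{\Xi(r)}{\Xi(R)}\,\frac{\sigma^n}{(1+\zeta)^{n+1}}\,e^{-I}.
\]
Here $\tau_0$ and the constants may also depend on $n,b_1,b_2$.
\end{lem}

\begin{proof}
In the variable $\xi$ we have $\cP f=f_\tau+f_\xi-A(f_{\xi\xi}+bf_\xi+v^2b_2f)$, where $b=v'(r)-vb_1$. Moreover, $b=O(\xi^{-1})$, while $b_\xi$ and $v^2b_2$ are $O(\xi^{-2})$. Put $k(\xi)=(\log\Xi)_\xi=A'/A-b$ and $\lambda=\sigma'/\sigma=A(\tau)/\sigma^2\asymp1/\tau$.

For $\zeta\ge0$, the function $\mathsf M(\zeta)=\int_0^\infty u^ne^{-\zeta u-u^2/2}du$ satisfies
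\[
\mathsf M''-\zeta\mathsf M'=(n+1)\mathsf M,\qquad \mathsf M\asymp(1+\zeta)^{-n-1},\qquad (1+\zeta)|\mathsf M'|+|\mathsf M''|\le C\mathsf M .
\]
Let $g=\sigma^n\mathsf M(\zeta)e^{-I}$. By \eqref{nu} we have $I_\tau+I_\xi+AI_\xi^2=0$, and therefore
\[
\frac{g_\tau+g_\xi-Ag_{\xi\xi}}g=\nu\frac{A'}A-\nu_\xi+n\lambda+\Big(\frac{2\nu}\sigma-\lambda\zeta\Big)\frac{\mathsf M'}{\mathsf M}-\frac{A}{\sigma^2}\frac{\mathsf M''}{\mathsf M}.
\]
Both $-\nu_\xi$ and $A(\xi)/\sigma^2$ equal $\lambda+O(\omega/\tau)$, and integration in $\xi$ gives $\nu/\sigma=\zeta(\lambda+O(\omega/\tau))$. By the equation for $\mathsf M$, the terms containing $\lambda$ cancel. Thus
\[
\frac{g_\tau+g_\xi-Ag_{\xi\xi}}g=\nu\frac{A'}A+O\Big(\frac\omega\tau\Big),\qquad
\frac{Ag_\xi}g=\nu+O\Big(\frac A\sigma\Big)=\nu+O\Big(\frac{\xi\eps}\tau\Big).
\]
Write $\cD=\partial_\tau+(1-2\nu)\partial_\xi$. If $\xi\phi_\xi$ and $\xi^2\phi_{\xi\xi}$ are bounded, it follows that
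\begin{equation}\label{conj}
\frac{\cP(ge^\phi)}{ge^\phi}=\nu k(\xi)+\cD\phi+O\Big(\frac\omega\tau\Big)+O\Big(\frac\eps\tau+\xi^{\alpha-1}\Big),
\end{equation}
where only the last error term depends on $\phi$.

For $\phi_0=\log(\Xi(r)/\Xi(R))$ we have
\[
\nu k(\xi)+\cD\phi_0=(1-\nu)k(\xi)-k(\tau)=O(\omega/\tau).
\]
Indeed, use $\nu\le C\omega$ and $k'=O(\xi^{-2})$ if $\xi\ge\tau/2$, and $1-\nu\le\xi/\tau$ otherwise. Let $C_0\omega/\tau$ bound the modulus of the sum of this expression and the first error term in \eqref{conj}. With $\iota=\min\{\alpha,1\}/4$, consider the bounded function
\[
\phi_1=C_0\omega+\iota^{-1}(2\tau^\iota-\xi^\iota).
\]
Since $\nu\ge\omega$, we have $2\nu-1\ge1-2\xi/\tau$, and so
\[
\cD\phi_1=C_0\frac{2\nu-\omega}\tau+2\tau^{\iota-1}+(2\nu-1)\xi^{\iota-1}\ge C_0\frac\omega\tau+\xi^{\iota-1}.
\]
For $\phi=\phi_0\pm\phi_1$, the last error term in \eqref{conj} is at most $C\tau_0^\iota\xi^{\iota-1}$. Hence $f_n^\pm=ge^{\phi_0\pm\phi_1}$ have the required properties once $C\tau_0^\iota\le1$.
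\end{proof}

\subsection{Upper and lower bounds for the tails}

\begin{prop}\label{p.upper}
Let $\A\in\cK$ and let $X$ start at any point. For $(\tau,\xi)\in\Omega$ with $\tau<t$,
\[
J(\tau,r):=\EE(|X_\tau|-r)_+\le Cv(r)L\,\Psi(\tau,r).
\]
\end{prop}

\begin{proof}
We first estimate $J$ on the curve $r=R$. Let $W(\tau,x)=(|x|/R(\tau)-1)_+^2$. As $R'=-\kappa R^p$, for $|x|=r>R$ we have
\[
W_\tau+\A W\le2R^{-2}\big[d\,a(r)-\kappa r(r-R)(r^{p-1}-R^{p-1})\big]\le CR^{m-2}\le C\tau^{\alpha-1},
\]
since the bracket is negative for $r\ge2R$. The function $W$ has locally Lipschitz first derivatives, and on bounded sets it vanishes for small $\tau$. It\^o's formula, after smoothing and localization, gives $\EE W(\tau,X_\tau)\le C\tau^\alpha$. Therefore
\begin{equation}\label{front}
J(\tau,R)\le CR\eps\le Cv(R)\sigma .
\end{equation}

Let $\rho$ be the density of $X_\tau$. Apply It\^o's formula to $x\mapsto\int(|x|-r)_+\psi(r)\,dr$ with $\psi\in C_c^\infty(r_0,\infty)$. This gives
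\[
J_\tau=\int_{|x|=r}\frac{Qx\cdot x}{r^2}\rho\,dS+\int_{|x|>r}(\A|x|)\rho\,dx .
\]
Also $J_r=-\int_{|x|>r}\rho\,dx$ and $J_{rr}=\int_{|x|=r}\rho\,dS$. All these functions are continuous, by the moment bounds. For $|x|>r\ge r_0$, convexity yields $\A|x|\le-\tilde v(|x|)\le-\tilde v(r)-\tilde v'(r)(|x|-r)$. We arrive at the closed inequality
\begin{equation}\label{dupire}
J_\tau\le aJ_{rr}+\tilde vJ_r-\tilde v'J .
\end{equation}

Apply Lemma \ref{l.barrier} with $b_1=2\tilde v'/\tilde v-(d-1)/r$ and $b_2=\tilde v''/\tilde v$. Then $\bar J=\tilde vf_1^+$ satisfies the reverse of \eqref{dupire}. Here $\Xi\asymp r^{d-1-p}A$, so by \eqref{scales}
\[
\bar J\asymp v\,\frac{A(\xi)}{A(\tau)}\,\frac\sigma{1+\zeta}\,\Psi\asymp vL\Psi .
\]
By \eqref{front}, $J\le C\bar J$ on $r=R(\tau)$. Since $\tilde v'\ge0$, the maximum principle in the region $R(\tau)\le r\le N$ gives $J-C\bar J\le\sup_\tau J(\tau,N)$. The right-hand side tends to zero as $N\to\infty$.
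\end{proof}

Suppose now that $\eta\le\Lambda$ and $\kappa\le\Lambda$. Choose a smooth function $\hat a$, equal to $\eta$ near $0$ and to $a$ on $[r_0,\infty)$, with $\eta\le\hat a\le a$ and $|\hat a'|\le a$. This is possible for large $r_0$. The operator
\[
\A^\circ=\hat a(|x|)\Delta+F^\circ\cdot\nabla,\qquad F^\circ(x)=-\kappa|x|^{p-1}x,
\]
belongs to $\cK$. It attains the bound just proved.

\begin{prop}\label{p.lower}
There is $N_0$ such that, for $r\ge r_0$ and $\xi\le\tau<1$, the diffusion generated by $\A^\circ$, with a suitable rotation invariant initial law, satisfies
\[
\PP\big(r\le|X_\tau|\le r+N_0v(r)L\big)\ge c\,\Psi(\tau,r).
\]
\end{prop}

\begin{proof}
If $\tau>\tau_0$, take the invariant law, whose density is proportional to $\hat a^{-1}\exp(-\int_0^{|x|}v/\hat a)$. It gives mass $\asymp r^{d-1-p}e^{-U(r)}$ to the shell $r\le|x|\le r+a(r)/(2v(r))$. The claim follows from \eqref{Psibounds} and \eqref{L}.

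Let $\tau\le\tau_0$. The function $T^x(\tau,r)=\PP_x(|X_\tau|>r)$ depends on $x$ only through $|x|$. Integrating the forward equation over balls shows that, for $r>r_0$, it solves $T_\tau=(aT_r)_r+\tilde vT_r$. This is $\cP T=0$ with $b_1=a'/a-(d-1)/r$ and $b_2=0$. Now $\Xi\asymp r^{d-1-p}$, so $f_0^-\asymp\Psi$. By interior estimates, $T^x$ converges to a solution $T$, with $0\le T\le1$, along some sequence $|x|\to\infty$.

We claim that $T\ge c$ on $\xi=\tau$. As long as it is less than $2\tau$, the process $Y=\xi(|X|)$ has drift $1+O(Y^\alpha)$ and quadratic variation $\int2A(Y)$. Let $Y_0\le\sigma=\sigma(\tau)$, and stop $Y$ when it reaches $2\tau$. Then
\[
\EE(Y_{\tau/2}-\tau/2)_+\le\sigma+C\tau^{1+\alpha}+C\big(\tau A(2\tau)\big)^{1/2}\le C\sigma .
\]
Hence $T\ge1/2$ at time $\tau/2$ and $\xi=\tau/2+N\sigma$, where $N$ is a fixed constant and $\tau_0$ is so small that $N\sigma\le\tau/16$. Take $(\tau u,\tau u+\sigma z)$ as time and $\xi$-coordinate. The equation becomes
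\[
\partial_uT=\frac{\tau A}{\sigma^2}T_{zz}+\frac{\tau Ab}\sigma T_z,\qquad \tfrac14\le u\le\tfrac32,\quad |z|\le2N,
\]
with $b$ as in the proof of Lemma \ref{l.barrier}. The first coefficient is $\asymp1$ and the second is bounded. Harnack's inequality between $(u,z)=(1/2,N)$ and $(1,0)$ proves the claim.

Choose $c$ with $cf_0^-\le T$ on $\xi=\tau$, and let $\delta>0$. The subsolution $cf_0^--\delta f^+_{-1/2}-T$ is negative for small $\tau$, because $f_0^-\le C\sigma^{1/2}f^+_{-1/2}$. Its positive part tends to zero as $r\to\infty$, uniformly for $\tau$ away from $0$. By the maximum principle it is nonpositive on $\Omega$. Letting $\delta\to0$, we get $T\ge c\Psi$.

Thus, given $(\tau,r)$, some $x$ satisfies $T^x(\tau,r)\ge c\Psi(\tau,r)/2$. By Proposition \ref{p.upper}, $T^x(\tau,r+N_0vL)\le C\Psi(\tau,r)/N_0$. It remains to take $N_0$ large and to start from the uniform distribution on the sphere of radius $|x|$.
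\end{proof}

\section{Optimal estimates of the transition kernels}

For $\tau\in(0,1)$ and $y\in\R^d$, let
\[
\cE(\tau,y)=\sup\big\{p_{t,s}(x,y):\ \A\in\cK,\ x\in\R^d,\ 0<s<t\le1,\ t-s=\tau\big\}.
\]

\begin{thm}\label{t.main}
Let $\Psi$ be given by \eqref{Psi}. For all $\tau\in(0,1)$ and $y\in\R^d$,
\[
\cE(\tau,y)\le C\big(\tau^{-d/2}+|y|^{d\gamma}\big)\Psi(\tau,|y|).
\]
If $\kappa<\Lambda$ and $\eta\le\Lambda$, then also
\[
\cE(\tau,y)\ge c\big(\tau^{-d/2}+|y|^{d\gamma}\big)\Psi(\tau,|y|).
\]
The constants depend only on $d,\eta,\Lambda,\kappa,K,m,p$.
\end{thm}

The operators used for the lower bound satisfy $F\cdot x\le-\kappa|x|^{p+1}$ everywhere. The theorem therefore also holds for the class in \cite[Hypothesis 5.1]{KLR}. Before proving it, we record some simpler consequences. Let $\delta_*=\lim_{r\to\infty}U(r)/r^\beta$. It equals $\kappa/(\Lambda\beta)$ if $m>0$. If $m=0$, then $a=2\Lambda$ and $\delta_*=\kappa/(2\Lambda\beta)$; the threshold in \cite[Theorem 5.3]{KLR} has to be read accordingly in that case.

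\begin{cor}\label{c.explicit}
Let $\A\in\cK$ and $0<\delta<\delta_*$. For $0<s<t\le1$, $\tau=t-s$ and $x,y\in\R^d$,
\begin{align}
p_{t,s}(x,y)&\le C\big(\tau^{-d/2}+|y|^{d\gamma}\big)\min\big\{1,\,(1+|y|)^{d-1-p}e^{C\tau^{-\alpha}-U(|y|)}\big\},\label{e1}\\
p_{t,s}(x,y)&\le C_\delta\,\tau^{-\frac{d\gamma}{p-1}}\exp\big(-\delta\tau^\alpha|y|^\beta\big).\label{e2}
\end{align}
Conversely, let $\kappa<\Lambda$ and $\eta\le\Lambda$. If \eqref{old} holds uniformly on $\cK$ with some $\delta>0$, then $\lambda\ge\frac{d\gamma}{p-1}$, $\alpha'\ge\alpha$ and $\delta\le\delta_*$.
\end{cor}

\begin{proof}
Estimate \eqref{e1} follows from Theorem \ref{t.main}, \eqref{IU} and \eqref{Psibounds}, since $R^\beta\asymp\tau^{-\alpha}$. If $N=N(\delta)$ is large and $|y|\ge NR$, its right-hand side is at most $C_\delta e^{-\delta|y|^\beta}$. If $|y|\le NR$, it is at most $C_\delta R^{d\gamma}$, and $\tau^\alpha|y|^\beta$ is bounded. This proves \eqref{e2}. For the converse, first take $|y|=R(\tau)$ and let $\tau\to0$. Then fix $\tau$ close to $1$ and let $|y|\to\infty$.
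\end{proof}

\subsection{Proof of the upper bound}
Write $r=|y|$. We apply \eqref{w2} twice, with $k=d+1$ and $\mu_t=\delta_x$. Note that $|\tilde F(\cdot,z)|\le C(1+|z|)^\gamma$.

First take $w(z)=\big(1-|z|^2/(2+2r)^2\big)_+^k$ and $\theta=\tau/2$. Then $w(y)\ge c$, $M_0\le1$ and $wH^k\le C(1+r)^{k\gamma}$. Hence
\begin{equation}\label{crude}
\cE(\tau,y)\le C\big(\tau^{-d/2}+r^{d\gamma}\big).
\end{equation}
By \eqref{crude} and dominated convergence, both sides of the Chapman--Kolmogorov equation
\begin{equation}\label{ck}
p_{t,s}(x,y)=\int p_{t,t'}(x,z)p_{t',s}(z,y)\,dz\qquad(s<t'<t)
\end{equation}
are continuous in $y$, so it holds for every $y$. In particular, $\cE$ is nonincreasing in $\tau$. In view of \eqref{Psibounds}, we may assume that $\tau\le\tau_0$. If $r\le R$ or $r$ is bounded, then $\Psi\asymp1$ and \eqref{crude} suffices.

It remains to consider $(\tau,\xi)\in\Omega$ with $r$ large. Take
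\[
w(z)=\Big(1-\frac{(\xi(|z|)-\xi)^2}{L^2}\Big)_+^k,\qquad \theta=L .
\]
By \eqref{L}, we have $\theta<\tau$, and $|z|\asymp r$ on the support of $w$. Moreover,
\[
\theta^{-1/2}\le CA^{-1/2}\le Cr^p,\qquad |Q^{1/2}\nabla w|\le Cw^{1-1/k}A^{1/2}/L\le Cr^pw^{1-1/k}.
\]
Thus $M_0\le P$ and $M_k\le Cr^{k\gamma}P$, where
\[
P=\sup_{\tau-L\le\tau'\le\tau}\PP\big(|X_{\tau'}|\ge R(\xi+L)\big).
\]
Let $r'=R(\xi+2L)$, so that $R(\xi+L)-r'\asymp v(r)L$. If $\xi+2L\le\tau'$, Proposition \ref{p.upper} and Lemma \ref{l.slow} bound the probability above by $CJ(\tau',r')/(v(r)L)\le C\Psi(\tau,r)$. Otherwise it is at most $1=\Psi(\tau',r')\le C\Psi(\tau,r)$. As $w(y)=1$, estimate \eqref{w2} gives $p_{t,s}(x,y)\le Cr^{d\gamma}\Psi(\tau,r)$. \qed

\subsection{Two ways of concentrating mass}
For the lower bound we must move the mass found in Proposition \ref{p.lower} into a ball of radius $C|y|^{-\gamma}$. The first lemma does this by a drift pointing at the target, as in \cite{QZ}.

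\begin{lem}\label{l.drift}
Let $o$ be a point of $\R^d$ or, for $d\ge2$, of the unit sphere, and let $\delta\in(0,1)$. Let $Z$ be the diffusion on that space generated by $\Delta-\nabla\Phi_n\cdot\nabla$, where $\Phi_n(z)=\delta(1+n^2|z-o|^2)^{1/2}$. There are $c_\delta,C_\delta>0$ such that
\[
\PP\big(|Z_S-o|\le C_\delta/n\big)\ge1/2
\]
whenever $n\ge C_\delta$, $|Z_0-o|\le c_\delta nS$ and, in the case of the sphere, $S\le1/n$.
\end{lem}

\begin{proof}
Constants may depend on $\delta$. Let $\varrho=\Phi_n/\delta$. In $\R^d$, and on the cap $|z-o|\le1$ of the sphere, $\Delta\varrho\le dn^2/\varrho$ and $|\nabla\varrho|^2\ge\frac34n^2(1-\varrho^{-2})$. There $W=e^{\Phi_n/2}$ satisfies
\[
\Delta W-\nabla\Phi_n\cdot\nabla W=\big(\tfrac12\Delta\Phi_n-\tfrac14|\nabla\Phi_n|^2\big)W\le n^2(C-cW).
\]
On the sphere, kill $Z$ when it leaves the cap. Then $\EE W(Z_S)\le e^{-cn^2S}W(Z_0)+C/c$, which is bounded if $c_\delta\le1/2$ is small. The probability of killing is at most $(W(Z_0)+Cn^2S)e^{-\delta n/2}$, which tends to zero as $n\to\infty$. Markov's inequality completes the proof.
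\end{proof}

For $m>p$ the diffusion coefficient concentrates mass more strongly than the drift. Slowing down a martingale in a shrinking region around the target is a known device, see \cite{AZ}. We need a version with a Lipschitz coefficient and a probability of success independent of the duration.

\begin{lem}\label{l.diff}
Let $\delta\in(0,1)$ and $N,D\ge1$. There is a smooth function $q$ on $[0,D]\times\R$, with $\eta\le q\le\eta+\delta|z|$ and $|q_z|\le\delta$, such that the diffusion generated by $q\partial_z^2$ satisfies
\[
\PP(|Z_D|\le C)\ge c\qquad\text{whenever }|Z_0|\le ND .
\]
The constants $c,C$ depend only on $\eta,\delta,N$.
\end{lem}

\begin{proof}
Choose smooth functions $\phi,\psi\ge0$ such that $\phi(z)=|z|$ for $|z|\ge1$, $\psi=0$ on $[-1,1]$, $\psi(z)\ge|z|-2$ and $|\psi'|\le1$. At time $\tau\in[0,D]$, put $u=1+D-\tau$ and
\[
q=\eta+\delta\sqrt u\,\psi\Big(\frac z{\sqrt u}\Big),\qquad
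g=\frac1{\delta\sqrt u}\,\phi\Big(\frac z{\sqrt u}\Big)+2C_1\big(1-u^{-1/2}\big).
\]
Then $e^g(\partial_\tau+q\partial_z^2)e^{-g}=\partial_ug+qg_z^2-qg_{zz}$. For $|z|\le\sqrt u$ we have $q=\eta$, and this expression is at least $(C_1-C/\delta)u^{-3/2}$. For $|z|\ge\sqrt u$ it is at least
\[
C_1u^{-3/2}-\frac{|z|}{\delta u^2}+\frac{|z|-2\sqrt u}{\delta u^2}=\Big(C_1-\frac2\delta\Big)u^{-3/2}.
\]
For large $C_1$, the process $e^{-g(\tau,Z_\tau)}$ is therefore a bounded submartingale. As $g(0,Z_0)$ is bounded independently of $D$, we obtain $\EE e^{-\phi(Z_D)/\delta}\ge c$, and the claim follows.
\end{proof}

\subsection{Proof of the lower bound}
Let $\kappa<\Lambda$, $\eta\le\Lambda$ and $r=|y|$.

\emph{Step 1: reductions.}
Let $p^\circ_\tau$ be the kernel of $\eta\Delta+F^\circ\cdot\nabla\in\cK$. By scaling and (F2),
\begin{equation}\label{local}
p^\circ_{h^2}(x,y)\ge c_Nh^{-d}\qquad\text{if }\ h\le\min\{1,N(1+r)^{-p}\}\ \text{ and }\ |x-y|\le Nh .
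\end{equation}
This proves the lower bound for bounded $r$. It also gives $\cE\ge c\tau^{-d/2}$ for $\tau\le(1+r)^{-2p}$, while for larger $\tau$ we have $\tau^{-d/2}\le(1+r)^{d\gamma}$. Since $\Psi\le C$, it suffices to show that $\cE\ge cr^{d\gamma}\Psi$ for large $r$. As $\cE$ is nonincreasing in $\tau$ and $\Psi=1$ for $\tau\le\xi$, we may assume that $\xi\le\tau<1$.

Put $h=(1+r)^{-\gamma}$. By \eqref{ck} and \eqref{local}, it is enough to construct an operator and an initial law with
\begin{equation}\label{goal}
\PP\big(|X_{\tau-h^2}-y|<Ch\big)\ge c\,\Psi(\tau,r),
\end{equation}
and to use $\eta\Delta+F^\circ\cdot\nabla$ during the remaining time $h^2$. We may allow finitely many jumps of the coefficients in time. Indeed, \eqref{goal} then holds for some deterministic starting point. The conditions \eqref{class} and $Q\ge\eta\,\Id$ are convex, so we can interpolate the coefficients on short intervals preceding the jumps. By (F1), this preserves \eqref{goal} with $c/2$ in place of $c$.

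\emph{Step 2: concentration in angle.}
We show that there is a constant $N_1$ such that, for large $r=|y|$ and $\xi\le\tau<1$, some operator and initial law satisfy
\begin{equation}\label{angle}
\PP\big(|X_\tau-y|\le N_1v(r)L\big)\ge c\,\Psi(\tau,r).
\end{equation}
For $d=1$ this follows from Proposition \ref{p.lower} by symmetry. For $d\ge2$, take the initial law from that proposition and use $\A^\circ$. During the final time interval of length $c_1\xi$, where $c_1<1$ is chosen below, add the drift
\[
-\chi(|x|/r)\,a(|x|)\,\nabla\big[\Phi_n(x/|x|)\big],\qquad n=r^\beta,\quad o=y/r .
\]
Here $\chi$ is a cutoff function equal to $1$ on $[1/2,2]$ and supported in $[1/4,4]$. This drift is orthogonal to $x$, and its modulus is at most $C\delta r^{m-1}n=C\delta r^p$. For small $\delta$, the conditions \eqref{class} are thus preserved. The law of the process $|X|$ is unchanged.

Let $\mathcal G$ be the event that $r\le|X_\tau|\le r+N_0vL$ and that $|X|$ stays in $(r/2,2r)$ during the final interval. Note that $vL=o(r)$ as $r\to\infty$, by \eqref{L}. If the first condition holds and the second fails, then $|X|$ moves by at least $r/2$ inside $[r/2,2r]$. The drift contributes at most $Cc_1r$ to this displacement. The martingale part accumulated in $[r/2,2r]$ has quadratic variation at most $Cc_1r^{2-\beta}$. For small $c_1$, the exponential martingale inequality bounds the probability of such a displacement by $2\exp(-cr^\beta/c_1)$. By \eqref{Psibounds} and Proposition \ref{p.lower}, we conclude that $\PP(\mathcal G)\ge c\Psi$ if $c_1$ is small and $r$ is large.

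In the final interval, and while $r/2<|X|<2r$, the generator is the sum of a radial operator and $a(|x|)|x|^{-2}$ times the spherical generator of Lemma \ref{l.drift}. Hence $X/|X|$ is a copy of the spherical diffusion $Z$, independent of $|X|$ and run with the clock $\int a(|X|)|X|^{-2}$. By rotation invariance, $Z_0$ is uniformly distributed. On $\mathcal G$ the total clock is $S\asymp c_1/n$, and we fix $c_1$ so small that $S\le1/n$. Given a radial path in $\mathcal G$, we have $|Z_0-o|\le c_\delta nS$ with probability at least $c$. By Lemma \ref{l.drift}, the final angle is then $O(1/n)$ with conditional probability at least $c/2$. Since $r/n=r^{m-p}\le CvL$, this proves \eqref{angle}.

\emph{Step 3: concentration by the drift.}
Let $\kappa'=(\kappa+\Lambda)/2$ and $\theta_1=NL$, where $N$ is a large constant. Let $\theta_2=r^{-p-m}$ if $m>p$, and $\theta_2=0$ otherwise. By \eqref{L}, $\theta_2+h^2\le Cr^{m-2p}\le CL$. Put
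\[
\tau'=\tau-\theta_1-\theta_2-h^2,\qquad
\mathbf y(u)=y+\kappa'r^p(\tau-h^2-u)\frac yr\quad(\tau'\le u\le\tau-h^2),\qquad r'=|\mathbf y(\tau')| .
\]
For fixed $N$, the ratios $r'/r$ and $\tau'/\tau$ tend to $1$ as $r\to\infty$. If first $N$ and then $r$ are large, we therefore have
\[
\xi-\xi(r')\ge\frac{\kappa'}\kappa\Big(\frac r{r'}\Big)^p(\theta_1+\theta_2)\ge\tau-\tau' .
\]
Thus $\xi(r')\le\tau'$, and $\omega$ does not decrease when $(\tau,r)$ is replaced by $(\tau',r')$. In particular, the value of $vL$ at $(\tau',r')$ is at most $4v(r)L$. Step 2 at $(\tau',\mathbf y(\tau'))$ and Lemma \ref{l.slow} give
\[
\PP\big(|X_{\tau'}-\mathbf y(\tau')|\le4N_1v(r)L\big)\ge c_N\Psi(\tau,r).
\]

During the next interval, of length $\theta_1$, take $Q=\eta\,\Id$ and
\[
F(u,x)=-\kappa'r^p\frac yr-\eta\nabla\Phi_n\big(x-\mathbf y(u)\big)\quad\text{in }B_{\delta r}(y),\qquad\text{now with } n=r^p,\ o=0 .
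\]
For small $\delta$, independent of $N$, this field satisfies \eqref{class} in $B_{2\delta r}(y)$, because $\kappa<\kappa'<\Lambda$ and $|\nabla\Phi_n|\le\delta r^p$. We join it to $F^\circ$ by a cutoff function.

Until $X$ leaves $B_{\delta r}(y)$, the process $X-\mathbf y$ has generator $\eta(\Delta-\nabla\Phi_n\cdot\nabla)$. The probability of leaving tends to zero as $r\to\infty$, since $r^p\theta_1=o(r)$ and $\theta_1\to0$. Fix $N$ so large that also $4N_1\kappa\le c_\delta\eta N$. Lemma \ref{l.drift} with $S=\eta\theta_1$ then shows that $|X-\mathbf y|\le C_\delta r^{-p}$ at time $\tau'+\theta_1$, with probability at least $c\Psi(\tau,r)$. If $m\le p$, this is \eqref{goal}.

\emph{Step 4: concentration by the diffusion, for $m>p$.}
During the remaining interval, of length $\theta_2$, use the same drift without the term $\nabla\Phi_n$. Let $q$ be given by Lemma \ref{l.diff} with $D=r^{m-p}=r^{2m}\theta_2$. Writing $z=x-\mathbf y(u)$, take
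\[
Q=\eta\,\Id+\chi_0(z)\operatorname{diag}\Big(q\big(r^{2m}(u-\tau'-\theta_1),\,r^mz_i\big)-\eta\Big)_{i=1}^d,
\]
where $\chi_0$ is a cutoff function equal to $1$ on $B_1$ and supported in $B_2$. The entries of $Q-\eta\,\Id\ge0$ and their gradients are at most $C\delta r^m$. So \eqref{class} holds if $\delta$ was chosen small enough.

Until $X-\mathbf y$ leaves $B_1$, its coordinates are, after rescaling, independent copies of the diffusion of Lemma \ref{l.diff}. They start within $C_\delta D$ of the origin. Before rescaling they are martingales with quadratic variation at most $Cr^m\theta_2=Cr^{-p}$, so the probability of leaving $B_1$ tends to zero as $r\to\infty$. By Lemma \ref{l.diff}, $|X_{\tau-h^2}-y|\le Cr^{-m}$ with conditional probability at least $c$. This proves \eqref{goal} and completes the proof of Theorem \ref{t.main}. \qed

\end{document}
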